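\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\hh}{\mathfrak h}
\newcommand{\half}{\tfrac12}

\begin{document}
\title{Optimal strong convergence rates for explicit approximations of quasilinear stochastic partial differential equations driven by space-time white noise}
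\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known strong convergence rates for stochastic partial differential equations (SPDEs) with non-globally monotone nonlinearities concern semilinear equations, in which the non-monotone term is of lower order. We treat the quasilinear equation
\[
\partial_th=a(h)\,\partial_x^2h+f(h)(\partial_xh)^2+q(h)\,\partial_xh+b(h)+\sigma(h)\,\xi
\]
on the circle, with space-time white noise $\xi$, smooth bounded coefficients, and $\inf a>0$. Here monotonicity fails in the leading term, and the products in the equation are not classically defined. For a general class of explicit finite difference schemes we construct two counterterms and prove that the renormalised scheme converges with every order below $1/2$ in space and $1/4$ in time. The convergence is uniform in space and time and holds in every $L^p$ on the whole probability space. These orders are optimal, and neither the noise nor the time horizon has to be small. The proof rests on a normal form for a single time step, which restores the chain rule that the discretisation destroys.
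\end{abstract}

\tableofcontents

\section{Introduction}

Jentzen \& Pu\v snik~\cite{JP} proved exponential moment bounds for tamed approximations of SPDEs. Their aim was to obtain strong convergence rates for equations whose nonlinearities are not globally monotone. Such rates are now available for several semilinear equations. For stochastic Burgers equations we refer to Hutzenthaler et al.~\cite{HJLP} and Hutzenthaler \& Link~\cite{HL} (trace class noise), to Cui \& Sun~\cite{CS} (additive space-time white noise), and to Lei \& Su~\cite{LS} (somewhat rougher noise, with a scheme for the Cole--Hopf transform). For two-dimensional stochastic Navier--Stokes equations we refer to Bessaih \& Millet~\cite{BM}. In all of these works the leading operator is linear, and the nonlinearity is a well-defined perturbation of it.

Both features are lost for the equation
\begin{equation}\label{eq:spde}
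\partial_th=a(h)\,\partial_x^2h+f(h)(\partial_xh)^2+q(h)\,\partial_xh+b(h)+\sigma(h)\,\xi
\end{equation}
on the circle $\T=\R/\Z$, driven by space-time white noise $\xi$. Its solution is H\"older continuous only with exponents below $1/2$, so the first two terms on the right require renormalisation. A solution theory for such quasilinear singular SPDEs has been developed by, among others, Otto \& Weber~\cite{OW1}, Gerencs\'er \& Hairer~\cite{GH}, Gerencs\'er~\cite{Ge}, and Bruned et al.~\cite{BGN}.

The work on discretisations of singular equations of this type concerns constant $a$. Cannizzaro \& Matetski~\cite{CM} prove convergence in probability of space-time discretisations of the KPZ equation and leave rates open. Bruned \& Nadeem~\cite{BN} treat a spatial discretisation of the generalised KPZ equation. Adhikari \& Chatterjee~\cite{AC} prove convergence in law to the KPZ equation for growth rules that depend on two neighbours. For mollified noise, Gerencs\'er et al.~\cite{GHS} identify $1/2$ as the sharp rate for the KPZ equation. With non-constant $a$, convergence of schemes has been proved for conservative equations that need no renormalisation (cf., e.g., Ba\v nas et al.~\cite{BGV}). We know of no earlier convergence result, with or without a rate, for a direct discretisation of~\eqref{eq:spde} in the quasilinear singular case.

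The main result of this article, Theorem~\ref{thm:main} below, gives the optimal strong rate for~\eqref{eq:spde} for a general class of explicit schemes. We illustrate it with the equation
\begin{equation}\label{eq:intro}
\partial_th=a(h)\,\partial_x^2h+\sigma(h)\,\xi .
\end{equation}
Its solution is defined by requiring that $v=\int_0^h du/a(u)$ solve the It\^o equation $\partial_tv=\partial_x^2h+(\sigma/a)(h)\,\xi$. Take the mesh width $\eps=1/N$ and the time step $\tau=r\eps^2$, where $r\sup a<1/2$. Let $\zeta_n(x)$ be the integrals of $\xi$ over the grid cells, normalised to variance one. We construct a smooth bounded function $c_4$ such that the scheme
\begin{equation}\label{eq:introscheme}
\begin{split}
H_{n+1}(x)={}&H_n(x)+r\,a(H_n(x))\,[H_n(x+1)-2H_n(x)+H_n(x-1)]\\
&+\sqrt{r\eps}\,\sigma(H_n(x))\,\zeta_n(x)
+\tau\Big(\frac{\sigma^2a'}{2\eps a\sqrt{1-2ra}}-rc_4\Big)(H_n(x))
\end{split}
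\end{equation}
satisfies, for all $T,\kappa>0$ and $p\in[1,\infty)$,
\begin{equation}\label{eq:introrate}
\Big(\E\Big[\max_{n\tau\le T}\max_x|H_n(x)-h(n\tau,\eps x)|^p\Big]\Big)^{1/p}\le C\,\eps^{1/2-\kappa}.
\end{equation}

The proof has three parts. A change of variables $v=\varphi(h)$ turns~\eqref{eq:spde} into a conservative It\^o equation, which is monotone in $H^{-1}$. In Section~\ref{sec:ito} we derive from this a stability estimate in the maximum norm and exponential moments for $\sup|h|$. The scheme does not obey the chain rule, and $\varphi(H)$ misses the conservative scheme by an amount of order $\eps^{-1}$ per unit time. In Section~\ref{sec:nf}, the heart of the article, we add a quadratic and a cubic form in the discrete gradient to $\varphi(H)$. This reduces the defect to discrete derivatives, martingale increments, and one centred term of order one per unit time. In Section~\ref{sec:rates} we show that this last term averages out at the optimal rate.

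Several ingredients come from earlier work. The use of $H^{-1}$ with multiplicative white noise is as in Dareiotis et al.~\cite{DGG}. Solving~\eqref{eq:spde} by combining the chain rule with It\^o calculus also appears in~\cite{BGN}. The pathwise regularity argument in Lemma~\ref{lem:reg} follows an idea of Otto \& Weber~\cite{OW2}, and the stopping argument in Proposition~\ref{prop:exp} is of the type introduced by Mueller~\cite{Mu}. Approximate microscopic Cole--Hopf transforms go back to Dembo \& Tsai~\cite{DT}, and our correctors are a form of the perturbed test function method. Replacing gradients by those of a linear equation inside quartic terms is also a step in~\cite{AC}. We do not use regularity structures, and we do not prove that our solution coincides with one constructed by that theory. The method is restricted to scalar equations in one space dimension.

\subsection{Notation}
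We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. The norm of $L^p(\Omega)$ is $\|\cdot\|_{L^p}$. We denote by $\|\cdot\|_\alpha$ the $\alpha$-H\"older norm on $[0,T]\times\T$ for the distance $|t-t'|^{1/2}+|x-x'|$. For a function $X$ on $\Z$ or $\Z/N\Z$ we put
\[
\nabla X(x)=X(x+1)-X(x),\qquad \nabla_cX(x)=\half\big(X(x+1)-X(x-1)\big),
\]
and $\Delta X(x)=X(x+1)-2X(x)+X(x-1)$. The gradient field $g_X$ is the function on $\Z+\half$ given by $g_X(x+\half)=\nabla X(x)$. Constants $C,c>0$ may change from line to line and never depend on $N$. An event holds \emph{with overwhelming probability} if, for every $D$, its complement has probability at most $C_DN^{-D}$. We abbreviate the Burkholder--Davis--Gundy inequality by BDG.

\section{It\^o solutions and stability of conservative schemes}\label{sec:ito}

In this section we prove a stability estimate for the conservative scheme in Proposition~\ref{prop:stab} and its consistency in Lemma~\ref{lem:cons}. We use them in Proposition~\ref{prop:exp} to construct the solution of~\eqref{eq:spde} and to bound its exponential moments.

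\subsection{Setting}\label{set:1}
Let $T,r\in(0,\infty)$, let $a,f,q,b,\sigma\in C_b^\infty(\R)$, and put $s(u)=ra(u)$. Assume that
\[
0<s_0:=\inf s\le s_1:=\sup s<\half .
\]
Let $h_0\colon\T\to\R$ be deterministic and $\alpha$-H\"older continuous for all $\alpha<1/2$. Let $\xi$ be a space-time white noise on $[0,\infty)\times\T$ with respect to a normal filtration $(\mathcal F_t)$. Put
\[
\psi(u)=\frac1{a(u)}\exp\Big(\int_0^u\frac fa\Big),\qquad\varphi(u)=\int_0^u\psi .
\]
On the interval $\varphi(\R)$ define $A,Q,B,\Sigma$ by
\[
A(\varphi(u))=\int_0^ua\psi,\quad Q(\varphi(u))=\int_0^uq\psi,\quad B\circ\varphi=b\psi,\quad\Sigma\circ\varphi=\sigma\psi .
\]
Since $\psi'/\psi=(f-a')/a\in C_b^\infty$, these four functions are Lipschitz continuous. Moreover $rA'\circ\varphi=s$ and $\psi(u)^{\pm1}\le Ce^{C|u|}$. Formally, \eqref{eq:spde} is equivalent to the equation
\begin{equation}\label{eq:ito}
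\partial_tv=\partial_x^2A(v)+\partial_xQ(v)+B(v)+\Sigma(v)\,\xi
\end{equation}
for $v=\varphi(h)$. A \emph{solution} of~\eqref{eq:spde} is a continuous adapted random field $h$ with $h(0)=h_0$ such that $\varphi(h)$ solves~\eqref{eq:ito} in the It\^o sense when tested against smooth functions of $x$. This notion does not depend on the base point $0$ of the integrals above. For the KPZ equation it is the Cole--Hopf solution.

For $N\ge2$ let
\[
\eps=1/N,\quad\tau=r\eps^2,\quad\delta=(r\eps)^{1/2},\quad t_n=n\tau,\quad n_T=\lfloor T/\tau\rfloor .
\]
Thus $N$ is of order $\delta^{-2}$, and $n_T$ is of order $\delta^{-4}$. Let $\Lambda=\{0,\dots,n_T\}\times\Z/N\Z$, with the distance $\rho((n,x),(m,y))=|n-m|^{1/2}+|x-y|$. For a function $X$ on $\Lambda$ we write $X_n(x)=X(n,x)$. For a function $v$ on $[0,T]\times\T$ we write $v^N_n(x)=v(t_n,\eps x)$. The variables
\[
\zeta_n(x)=(\tau\eps)^{-1/2}\,\xi\big([t_n,t_{n+1})\times[\eps x-\tfrac\eps2,\eps x+\tfrac\eps2)\big)
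\]
are independent standard Gaussians. For $s\in[s_0,s_1]$ let $P_s=1+s\Delta$, and define $\cK_s$ and its kernel $K_s^z$ by
\[
(\cK_sX)(z)=\sum_{m<n}(P_s^{n-1-m}X_m)(x)=\sum_{z'\in\Lambda}K^z_s(z')X(z'),\qquad z=(n,x).
\]
We write $P=P_{s_0}$ and $\cK=\cK_{s_0}$. For a field $y$ on $\Lambda$ with values in $\varphi(\R)$ let
\begin{align*}
\cN(y)&=r\Delta A(y)+\delta^2\nabla_cQ(y)+\tau B(y),\\
\cR(y)_n&=y_n-P^ny_0-\cK\big[\cN(y)-s_0\Delta y+\delta\Sigma(y)\zeta\big]_n .
\end{align*}
The \emph{defect} $\cR(y)$ vanishes exactly when $y$ solves the conservative scheme
\begin{equation}\label{eq:consscheme}
y_{n+1}=y_n+\cN(y_n)+\delta\Sigma(y_n)\zeta_n .
\end{equation}

\subsection{Kernel estimates}
Let $p_n$ be the kernel of $P_s^n$ on $\Z$. It is a probability vector. All bounds below are uniform in $s\in[s_0,s_1]$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}[(i)]
\item Let $w$ be an exponentially decaying function on a translate of $\Z^j$ whose moments of order less than $m$ vanish. Then for all $i,M\ge0$,
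\[
|\partial_s^i(p_n^{\otimes j}*w)(y)|\le C(1+n)^{-(j+m)/2}\big(1+|y|/\sqrt{1+n}\big)^{-M}.
\]
\item For all $i,j\ge0$ and $z,z'\in\Lambda$ we have $|\partial_s^i\nabla^jK_s^z(z')|\le C(1+\rho(z,z'))^{-1-j}$. In particular,
\begin{equation}\label{eq:norms}
\begin{gathered}
\|K_s^z\|_{\ell^1}\le CN^2,\qquad\|\nabla K_s^z\|_{\ell^1}\le CN,\qquad\|\Delta K_s^z\|_{\ell^1}\le C\log N,\\
\|K_s^z\|_{\ell^2}^2\le CN,\qquad\|\nabla K_s^z\|_{\ell^2}\le C .
\end{gathered}
\end{equation}
\item If $\ell=\rho(z,z')\ge1$, then $K=K_s^z-K_s^{z'}$ satisfies
\[
\big\|(1+\rho(z,\cdot))\Delta K\big\|_{\ell^1}+\|\nabla K\|_{\ell^1}\le C\ell\log N,\quad\|K\|_{\ell^1}\le C\ell N,\quad\|K\|_{\ell^2}^2\le C\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The symbol of $P_s$ is $\hat p(\theta)=1-4s\sin^2(\theta/2)$. On $[-\pi,\pi]$ it satisfies $|\hat p|\le e^{-c\theta^2}$, $|\partial_\theta\hat p|\le C|\theta|$, and $|\partial_s\hat p|\le\theta^2$. Also $|\partial^\beta\hat w|\le C|\theta|^{\max\{m-|\beta|,0\}}$. So the derivative of order $\beta$ of the Fourier transform of the kernel in (i) is at most $C(1+n)^{(|\beta|-m)/2}e^{-cn|\theta|^2}$. Fourier inversion and integration by parts prove (i).

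Item (ii) follows by periodisation, since $n\le CN^2$ and a $\rho$-ball of radius $\ell\ge1$ has at most $C\ell^3$ points. For (iii), apply (ii) to the two kernels separately in the ball of radius $C\ell$ around $z$. Outside this ball, move from $z$ to $z'$ by at most $\ell$ steps in space and $\ell^2$ steps in time. A time step changes the kernel by $s$ times its Laplacian. Hence $|\nabla^jK|\le C\ell\rho(z,\cdot)^{-2-j}$ there, and summation gives (iii).
\end{proof}

\subsection{Stability}
For $\vartheta\in\{0,\dots,n_T\}$ and $1\le k<\infty$ we use the norms
\[
|X|_k=\Big(\tau\eps\sum_{n<\vartheta}\sum_x|X_n(x)|^k\Big)^{1/k},\qquad|X|_\infty=\max_{n\le\vartheta}\max_x|X_n(x)| .
\]
We say that $X$ is \emph{$\hh$-regular} if $|X(z)-X(z')|\le\hh\,\delta\rho(z,z')^{1/2}$ at all points of time less than $\vartheta$. We write $e^{-\lambda t}X$ for the field $e^{-\lambda t_n}X_n(x)$.

\begin{lemma}\label{lem:det}
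Let $\tilde s\colon\Lambda\to[s_0,s_1]$. Suppose that $D_0=0$ and $D_{n+1}=D_n+\Delta(\tilde s_nD_n+U_n)$ for $n<\vartheta$. Then
\begin{enumerate}[(i)]
\item $|e^{-\lambda t}D|_2\le C|e^{-\lambda t}U|_2$ for all $\lambda>0$, with $C$ independent of $\lambda$, and
\item $|D|_\infty\le C(\hh^3+\log N)|U|_\infty$ if $\tilde s$ is $\hh$-regular, $1\le\hh\le N^{1/4}$, and $N$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Throughout this proof $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2(\Z/N\Z)$. For $\mu>0$ let $G=(\mu-\Delta)^{-1}$, $\mathcal E_n=\langle D_n,GD_n\rangle$, and $\Phi=\tilde s_nD_n+U_n$. Since $G\Delta=\mu G-1$ and $-\Delta\le4$,
\[
\mathcal E_{n+1}\le\mathcal E_n-2\langle D_n,\Phi\rangle+4\|\Phi\|^2+2\sqrt{\mu\mathcal E_n}\,\|\Phi\| .
\]
The function $2\tilde s-4\tilde s^2$ is bounded below by a positive constant. Therefore
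\[
\mathcal E_{n+1}\le(1+C\mu)\mathcal E_n-c\|D_n\|^2+C\|U_n\|^2 .
\]
Choose $\mu$ with $C\mu=\lambda\tau$, multiply by $e^{-2\lambda t_{n+1}}$, and sum. This proves (i).

For (ii), fix $(n,x)$ with $1\le n\le\vartheta$ and let $s=\tilde s(n-1,x)$. For $\mu\in(0,\half]$, Duhamel's formula for the operator $(1-\mu)P_s$ gives
\[
D_n(x)=\sum_{j<n}(1-\mu)^j\Big[\mu P_s^{j+1}D_{n-1-j}+\Delta P_s^j\big((\tilde s-s)D+U\big)_{n-1-j}\Big](x).
\]
By Lemma~\ref{lem:kernel} and the Cauchy--Schwarz inequality, the three contributions are at most
\[
C\mu^{3/4}\delta^{-3}|D|_2,\qquad C_1\hh\delta\mu^{-1/4}|D|_\infty,\qquad C\log N\,|U|_\infty .
\]
Take $\mu=(2C_1\hh\delta)^4$, absorb the second term, and bound the first by (i) with $\lambda=1$.
\end{proof}

\begin{prop}\label{prop:stab}
Let $\vartheta\le n_T$ be a stopping time for $(\mathcal F_{t_n})$. Let $y,y'$ be adapted fields with values in $\varphi(\R)$ and $y_0=y_0'$, whose values up to time $\vartheta$ have finite moments of all orders. Put
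\[
E=y-y',\qquad W=\cR(y)-\cR(y'),\qquad\tilde s=r\int_0^1A'(y'+\theta E)\,d\theta .
\]
Then for every $p\ge2$
\begin{enumerate}[(i)]
\item $\||E|_2\|_{L^p}\le C_p\||W|_\infty\|_{L^p}$, and
\item $\||E|_\infty\|_{L^p}\le C_p(\hh^3+\log N)^4N^{12/p}\||W|_\infty\|_{L^p}$ if $\tilde s$ is $\hh$-regular for a deterministic $\hh\in[1,N^{1/4}]$ and $N$ is large.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $\beta^1,\beta^2,\beta^3$ be the differences of the values of $Q,B,\Sigma$ at $y$ and $y'$, set to zero from time $\vartheta$ on. These fields are adapted and bounded by $C|E|$. Let
\[
Z=\cK[\delta^2\nabla_c\beta^1+\tau\beta^2+\delta\beta^3\zeta].
\]
Then $D=E-W-Z$ equals $\cK\Delta((\tilde s-s_0)E)$ up to time $\vartheta$. So it satisfies the recursion of Lemma~\ref{lem:det} with $U=(\tilde s-s_0)(W+Z)$.

Let $\lambda\ge1$, and let $p_j$ be periodised. By Lemma~\ref{lem:kernel},
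\[
\sum_{j<n_T}e^{-\lambda\tau(j+1)}\big(\delta^2\|\nabla p_j\|_{\ell^1}+\tau+\delta^2\|p_j\|_{\ell^2}^2\big)\le C\lambda^{-1/2}.
\]
We apply Young's convolution inequality to the first two terms of $Z$. To the third, which is an It\^o integral with values in the Hilbert space $\ell^2(\Lambda)$, we apply BDG. This gives
\[
\||e^{-\lambda t}Z|_2\|_{L^p}\le C_p\lambda^{-1/4}\||e^{-\lambda t}E|_2\|_{L^p}.
\]
Lemma~\ref{lem:det}(i), with $\lambda$ large depending on $p$, now proves (i).

By Lemma~\ref{lem:kernel}(ii) we have $\|\nabla K^z\|_{\ell^{8/7}}\le CN^{5/8}$ and $\|(K^z)^2\|_{\ell^{4/3}}\le CN^{1/4}$. Together with~\eqref{eq:norms}, H\"older's inequality, and BDG, this gives $\|Z(z)\|_{L^p}\le C_p\||E|_8\|_{L^p}$ for each $z$. Write $X=\||E|_\infty\|_{L^p}$ and $w=\||W|_\infty\|_{L^p}$. There are at most $CN^3$ grid points, and $|E|_8\le|E|_\infty^{3/4}|E|_2^{1/4}$. So (i) and Lemma~\ref{lem:det}(ii) yield
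\[
X\le C_p(\hh^3+\log N)\big(w+N^{3/p}X^{3/4}w^{1/4}\big).
\]
This implies (ii).
\end{proof}

\subsection{Regularity, consistency, and exponential moments}

\begin{lemma}\label{lem:reg}
Assume in addition that $f$ and $q$ have compact support. Then \eqref{eq:spde} has a unique solution $h$, and $v=\varphi(h)$ satisfies for all $\alpha\in(0,\half)$ and $p\ge1$
\[
\big\|\|v\|_\alpha\big\|_{L^p}\le C\big(\|\varphi(h_0)\|_\alpha+\sup(|Q|+|B|+|\Sigma|)\big).
\]
Here $C$ depends only on $\alpha,p,T,\inf a,\sup a$. Solutions of two such equations with the same initial value, whose coefficients agree on an interval, coincide until one of them leaves that interval.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Now $\psi^{\pm1},Q,B,\Sigma$ are bounded and $\varphi(\R)=\R$. Equip $H^{-1}(\T)$ with the squared norm $\langle e,(\lambda-\partial_x^2)^{-1}e\rangle$, and let $e=v-v'\in L^2(\T)$. The difference of the drifts at $v$ and $v'$, paired with $e$, is at most $-c\|e\|_{L^2(\T)}^2+C_\lambda\|e\|_{H^{-1}}^2$, with $c$ independent of $\lambda$. The squared Hilbert--Schmidt norm of the difference of the diffusion coefficients is at most $C\lambda^{-1/2}\|e\|_{L^2(\T)}^2$. For large $\lambda$ the equation is therefore monotone and coercive in the Gelfand triple $L^2(\T)\subset H^{-1}\subset L^2(\T)^*$. By~\cite[Theorem~4.2.4]{LR} it has a unique solution $v\in L^2(\Omega\times(0,T)\times\T)$ with continuous paths in $H^{-1}$. The same estimate, stopped, gives the last assertion.

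Let $X$ solve $\partial_tX=\partial_x^2X+\partial_xQ(v)+B(v)+\Sigma(v)\xi$ with $X(0)=v(0)$. The standard estimates for the stochastic heat equation~\cite{Wa} give the asserted bound for $L:=\|X\|_\alpha$. It remains to prove that $\|v\|_\alpha\le CL$ pathwise.

Let $w$ be the spatial primitive of $v-X$ with mean zero. Then $w(0)=0$ and
\[
\partial_tw=\partial_x\big(A(\partial_xw+X)-X'\big),\qquad X'=X .
\]
Testing with $w$ bounds the space-time $L^2$ norm of $v$ by $CL$. For $t<0$ put $w=0$, $X=v=v(0)$, and $X'=A(v(0))$. The equation then holds on $(-\infty,T)\times\R$, and $X'$ is $\alpha$-H\"older in $x$ with constant $CL$.

Fix $(t_0,x_0)$ with $t_0\le T$, and let $\mathcal C_\varrho=(t_0-\varrho^2,t_0)\times(x_0-\varrho,x_0+\varrho)$ for $\varrho\le1$. Let $\|\cdot\|_{(\varrho)}$ be the root mean square over $\mathcal C_\varrho$, and put $e(\varrho)=\inf_{m\in\R}\|v-m\|_{(\varrho)}$. Let $\bar w$ solve
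\[
\partial_t\bar w=\partial_xA(\bar v),\qquad\bar v=\partial_x\bar w+X(t_0,x_0),
\]
in $\mathcal C_\varrho$, with $\bar w=w$ on the parabolic boundary. Subtract $X'(t,x_0)$ from $X'$ and test the difference of the two equations with $w-\bar w$. This gives $\|v-\bar v\|_{(\varrho)}\le CL\varrho^\alpha$.

Difference quotients of $\bar w$, in space or in time, solve linear equations $\partial_tu=\partial_x(\tilde a\,\partial_xu)$ with measurable $\tilde a\in[\inf a,\sup a]$. Caccioppoli's inequality for the spatial quotients gives, for every $m$,
\[
\|\partial_t\bar w\|_{(\varrho/2)}\le C\|\partial_x\bar v\|_{(\varrho/2)}\le C\varrho^{-1}\|\bar v-m\|_{(\varrho)} .
\]
The local boundedness estimate of Moser~\cite{Mo} for the temporal quotients gives $\sup_{\mathcal C_{\varrho/4}}|\partial_t\bar w|\le C\|\partial_t\bar w\|_{(\varrho/2)}$. Now $\partial_xA(\bar v)=\partial_t\bar w$ controls the spatial increments of $\bar v$, and $\partial_t\bar v=\partial_x\partial_t\bar w$ controls the temporal increments of its spatial averages. So for $\theta\le1/4$ the oscillation of $\bar v$ on $\mathcal C_{\theta\varrho}$ is at most $C\theta\|\bar v-m\|_{(\varrho)}$. Consequently
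\[
e(\theta\varrho)\le C\theta\,e(\varrho)+C\theta^{-3/2}L\varrho^\alpha .
\]
Iteration with a small fixed $\theta$ gives $e(\varrho)\le CL\varrho^\alpha$. Campanato's characterisation of H\"older spaces completes the proof.
\end{proof}

\begin{lemma}\label{lem:cons}
Let $h$ be a solution such that, with $v=\varphi(h)$, the norms $\|v\|_\alpha$, $\alpha<1/2$, have finite moments of all orders. Then $\|\max_\Lambda|\cR(v^N)|\|_{L^p}\le CN^{-\alpha}$ for all $\alpha<1/2$ and $p\ge1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
Let $\omega_x(y)=\max\{1-|Ny-x|,0\}$, regarded as a function on $\T$, and let $V_n(x)=N\int v(t_n,y)\,\omega_x(y)\,dy$. Since $v$ is continuous, we may test~\eqref{eq:ito} with $N\omega_x$. Its second derivative is $N^2$ times a second difference of Dirac masses at grid points. Hence
\[
V_{n+1}=V_n+\cN(v^N_n)+\delta\Sigma(v_n^N)\zeta_n+\Delta U^1_n+\delta^2\nabla U^2_n+\tau U^3_n+M_n ,
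\]
where $|U^i|+|V-v^N|\le C\|v\|_\alpha\eps^\alpha$ and
\[
M_n(x)=N\int_{t_n}^{t_{n+1}}\!\!\int_\T\Big(\omega_x(y)\Sigma(v(t,y))-\1_{\{|y-\eps x|<\eps/2\}}\Sigma(v_n^N(x))\Big)\,\xi(dt,dy).
\]
By~\eqref{eq:norms}, all contributions to $\cR(v^N)$ other than $\cK M$ are at most $C\|v\|_\alpha\eps^\alpha\log N$. The functions $\omega_x$ form a partition of unity. So on the cell of a point $z'$, the integrand of $(\cK M)(z)$ has $L^p$ norm at most $CN$ times the sum of $\eps^\alpha|K^z(z')|$ and the two values of $|\nabla K^z|$ adjacent to $z'$. BDG and~\eqref{eq:norms} give $\|(\cK M)(z)\|_{L^p}\le C\delta(1+\eps^\alpha N^{1/2})\le C\eps^\alpha$. Taking the maximum costs a factor $CN^{3/p}$. Since $p$ and $\alpha<1/2$ are arbitrary, the claim follows.
\end{proof}

\begin{prop}\label{prop:exp}
Assume the setting in Subsection~\ref{set:1}. Then \eqref{eq:spde} has a unique solution $h$, and for all $p\ge1$ and $\alpha<1/2$
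\[
\E\Big[\exp\Big(p\sup_{[0,T]\times\T}|h|\Big)\Big]+\E\big[\|h\|_\alpha^p\big]<\infty .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
First, in the situation of Lemma~\ref{lem:reg}, solutions with ordered initial values remain ordered. Indeed, by Proposition~\ref{prop:stab}(i) and Lemma~\ref{lem:cons}, the solution of~\eqref{eq:consscheme} converges to $\varphi(h)$ in $L^2(\Omega\times(0,T)\times\T)$. Since $0<s_0\le s_1<1/2$, each step of~\eqref{eq:consscheme} is order preserving if $N$ is large and $\delta\max|\zeta|$ is small. This event has overwhelming probability.

For $L\ge1$ multiply $f$ and $q$ by a smooth cutoff that equals $1$ on $[-L,L]$ and vanishes outside $[-L-1,L+1]$, with derivatives bounded uniformly in $L$. Let $h^L$ be the resulting solution. Let $\theta_m$ be the time at which the solution of the same equation with constant initial value $m$ leaves $(m-1,m+1)$. To estimate $\theta_m$ we may cut $f$ and $q$ off outside $[m-2,m+2]$ and use $m$ as the base point. Then $\psi^{\pm1},Q,B,\Sigma$ are bounded uniformly in $m$ and $L$. Lemma~\ref{lem:reg} with $\alpha=1/4$ gives $\P(\theta_m\le t)\le Ct^{1/4}$ for $t\le1$. So $\omega(\lambda):=\sup_{m,L}\E e^{-\lambda\theta_m}$ tends to $0$ as $\lambda\to\infty$.

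Let $T_0=0$, and for $k\ge1$ let $T_k$ be the first time at which $\max_xh^L$ reaches $\sup|h_0|+k$. At time $T_k$, compare $h^L$ with the solution started from that constant. By the strong Markov property,
\[
\P(T_k\le T)\le e^{\lambda T}\,\E e^{-\lambda T_k}\le e^{\lambda T}\omega(\lambda)^k .
\]
The minimum is treated in the same way. Thus $\P(\sup|h^L|\ge k)\le C_Me^{-Mk}$ for every $M$, uniformly in $L$. By the last assertion of Lemma~\ref{lem:reg}, the $h^L$ patch together to a unique solution $h$ with the same tail bound. Lemma~\ref{lem:reg} also gives $\|\|h^L\|_\alpha\|_{L^p}\le C_pe^{CL}$, with $C$ in the exponent independent of $p$. Summing over the events $\{L-1\le\sup|h|<L\}$ bounds the moments of $\|h\|_\alpha$.
\end{proof}

\section{A normal form for one step of the scheme}\label{sec:nf}

In this section we introduce the schemes and construct their counterterms. Lemma~\ref{lem:expand} expands one time step, Lemma~\ref{lem:hom} solves the equations for the correctors, and Proposition~\ref{prop:nf} combines the two.

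\subsection{Setting}\label{set:2}
Assume the setting in Subsection~\ref{set:1}. Let $F(u,g)$ be a bounded measurable function of $u\in\R$ and of finitely many coordinates of $g\in\R^{\Z+1/2}$. Assume that there is an $\eta_0\in(0,1]$ such that
\begin{enumerate}[(a)]
\item $F$ is smooth, with bounded derivatives of all orders, on the set where these coordinates lie in $[-\eta_0,\eta_0]$,
\item $F(u,g)=F_2(u,g)+O(\|g\|_\infty^3)$, where $F_2(u,\cdot)$ is a quadratic form that takes the value $rf(u)$ at $g\equiv1$, and
\item $F(u,g)$ is unchanged if $g$ is replaced by $y\mapsto-g(-y)$.
\end{enumerate}
Thus $F$ is any bounded, consistent, reflection symmetric discretisation of $\tau f(h)(\partial_xh)^2$ that is smooth for small gradients. For a function $\Pi(u,g)$ and $H\colon\Z/N\Z\to\R$ write
\[
\Pi[H](x)=\Pi\big(H(x),g_H(x+\cdot)\big).
\]
The scheme is $H_0(x)=h_0(\eps x)$ and
\begin{equation}\label{eq:scheme}
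\begin{split}
H_{n+1}={}&H_n+s(H_n)\Delta H_n+F[H_n]+\delta^2q(H_n)\nabla_cH_n+\tau b(H_n)\\
&+\delta\sigma(H_n)\zeta_n-\delta^2c_2(H_n)-\delta^4c_4(H_n).
\end{split}
\end{equation}

To define $c_2$, let $\gamma^s_\infty$ be the centred stationary Gaussian field on $\Z+\half$ with spectral density $1/(s(1+\hat p))$. Its law is invariant under $g\mapsto P_sg+g_\zeta$, where $\zeta$ is an independent family of i.i.d.\ standard Gaussians on $\Z$. Integrating the spectral density gives
\begin{equation}\label{eq:stat}
\E\,\gamma^s_\infty(\half)^2=\frac1{2s\sqrt{1-2s}},\qquad s^2\,\E\big(\gamma^s_\infty(\half)-\gamma^s_\infty(-\half)\big)^2+1=2s\,\E\,\gamma^s_\infty(\half)^2 .
\end{equation}
We put
\begin{equation}\label{eq:c2}
c_2(u)=\sigma(u)^2\Big(\E F_2\big(u,\gamma_\infty^{s(u)}\big)-\frac{a'(u)}{2a(u)\sqrt{1-2ra(u)}}\Big).
\end{equation}
The function $c_4\in C_b^\infty(\R)$ is chosen in Proposition~\ref{prop:nf}.

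\subsection{Polynomials in the gradient}

\begin{definition}
A \emph{polynomial of weight $k$} is a function
\[
\Pi(u,g)=\sum_{\substack{0\le j\le k\\k-j\text{ even}}}\delta^{k-j}\sum_{y\in(\Z+1/2)^j}w_j(u;y)\,g(y_1)\cdots g(y_j),
\]
whose kernels $w_j$ are independent of $N$, smooth in $u$, and invariant under permutations of $y$. It is \emph{local} if $|\partial_u^iw_j(u;y)|\le C_i\psi(u)e^{-c_i|y|}$ for all $i$. It is \emph{summable} if for all $i$ and $L\ge0$
\[
\sum_{|y|\ge L}\sup_u\frac{|\partial_u^iw_j(u;y)|}{\psi(u)}\le\frac{C_i}{1+L}.
\]
It is \emph{symmetric} if $w_j(u;-y)=(-1)^jw_j(u;y)$.
\end{definition}

Let $(\mathsf S\Pi)(u,g)=\Pi(u,g(\cdot+1))$, $\mathsf D=\mathsf S-1$, and $\mathsf L=\mathsf S+\mathsf S^{-1}-2$. With $\zeta$ i.i.d.\ on $\Z$, let
\[
(\cT\Pi)(u,g)=\E\,\Pi\big(u,P_{s(u)}g+\delta\sigma(u)g_\zeta\big),\qquad\langle\Pi\rangle(u)=\E\,\Pi\big(u,\delta\sigma(u)\gamma_\infty^{s(u)}\big).
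\]
Then $\langle\cT\Pi\rangle=\langle\mathsf S\Pi\rangle=\langle\Pi\rangle$.

In the rest of this section $H\colon\Z/N\Z\to\R$ is deterministic, $g=g_H$, and $\eta:=\delta+\|g\|_\infty\le\eta_0$. We denote by $H^+$ the result of one step of~\eqref{eq:scheme} from $H$, with noise $\zeta$. The symbol $O(\eta^5)$ stands for a deterministic quantity bounded by $C\bar\psi\eta^5\log N$, where $\bar\psi=\max_x\psi(H(x))$.

\begin{lemma}\label{lem:expand}
In the following identities, subscripts indicate weights. The polynomials of weight $3$ that are produced are local and symmetric, and those of weight $4$ are summable.
\begin{enumerate}[(i)]
\item $\E\varphi(H^+)=\varphi(H)+\cN(\varphi(H))+(S_2+S_3+S_4)[H]+O(\eta^5)$. Here $S_2$ is local and symmetric, it vanishes for $\delta=0$ and $g\equiv1$, and $\langle S_2\rangle=0$.
\item If $\Pi$ is local, symmetric, and of weight $2$, then
\[
\E\,\Pi[H^+]=(\cT\Pi+\Pi_3+\Pi_4)[H]+O(\eta^5),\quad\Delta\Pi[H]=(\mathsf L\Pi+\Pi_3'+\Pi_4')[H]+O(\eta^5).
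\]
\item Let $\Pi$ be a cubic form whose kernel satisfies, for all $i$ and for the difference $\nabla_l$ in each variable $y_l$,
\begin{equation}\label{eq:decay}
|\partial_u^iw|\le C_i\psi(u)(1+|y|)^{-4},\qquad|\partial_u^i\nabla_lw|\le C_i\psi(u)(1+|y|)^{-5}.
\end{equation}
Then $\E\,\Pi[H^+]=(\cT\Pi+\Pi_4)[H]+O(\eta^5)$.
\item If $\Pi$ is summable and of weight $3$, then $\nabla\Pi[H]=(\mathsf D\Pi+\Pi_4)[H]+O(\eta^5)$.
\end{enumerate}
None of the polynomials produced depends on $b$. The only dependence on $c_4$ is the summand $-\delta^4\psi c_4$ of $S_4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
We evaluate at $x=0$. Throughout this proof let $u=H(0)$, $d=H^+-H$, $g_\pm=g(\pm\half)$, and $|z|_N=\min\{|z|,N\}$. The difference $H(z)-u$ is a sum of $|z|$ gradients, and by periodicity it is at most $\eta|z|_N$. Expanding all coefficients in $d(z)$ around $u$ gives, for $0\le m\le4$,
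\begin{equation}\label{eq:d}
\Big|d(z)-\sum_{k=1}^md_k(z)\Big|\le C\eta^{m+1}(1+|z|_N)^m(1+|\zeta(z)|).
\end{equation}
Here $d_1(z)=s(u)\Delta H(z)+\delta\sigma(u)\zeta(z)$. In general $d_k(z)$ is a homogeneous polynomial of degree $k$ in $\delta$ and in the $g(y)$ with $|y|\le|z|+C$, and it is affine in $\delta\zeta(z)$. Its coefficients belong to $C_b^\infty$ and have $\ell^1$ norm at most $C(1+|z|)^{k-1}$. Odd powers of $\delta$ occur only through $\delta\zeta$, so they disappear in expectations. The terms $d_1,d_2$ commute with the reflection of $H$ and $\zeta$. The function $q$ first occurs in $d_3$, and $b,c_4$ first occur in $d_4$.

For (i) we insert~\eqref{eq:d} in the Taylor expansion of $\varphi(u+d(0))$, using $|\psi^{(j)}(u+d)|\le C\psi(u)e^{C|d|}$. We subtract the Taylor expansion of $\cN(\varphi(H))$, using $(A\circ\varphi)'=a\psi$ and $(A\circ\varphi)''=f\psi$. The terms of weight $1$ cancel. So do the terms $\delta^2\psi q\nabla_cH$ of weight $3$ and the terms $\tau\psi b$. Hence $S_2$ and $S_3$ are symmetric, and
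\[
S_2=\psi\,(F_2-\delta^2c_2)+\half\psi'\big(s^2(g_+-g_-)^2+\delta^2\sigma^2\big)-\tfrac r2f\psi\,(g_+^2+g_-^2).
\]
By assumption (b), this vanishes for $\delta=0$ and $g\equiv1$. The identity $s\psi'=r(f-a')\psi$, together with \eqref{eq:stat} and~\eqref{eq:c2}, gives $\langle S_2\rangle=0$.

For (ii) we expand $\Pi(u+d(0),g+g_d)$ and $\Pi(H(\pm1),g(\cdot\pm1))$ in the same way and collect terms by weight. Exponential decay of the kernel absorbs the powers of $|z|$ in~\eqref{eq:d}. We then replace the periodic noise by an i.i.d.\ family on $\Z$. This changes only monomials that contain a position of size at least $N/2-C$, and their total contribution is exponentially small in $N$. Item (iv) is a first order Taylor expansion in $u$.

For (iii), note first that
\[
\E\,\Pi[H^+](0)=\E\,\Pi(u,g+g_d)+\E\big[d_1(0)\,\partial_u\Pi(u,g+g_{d_1})\big]+O(\eta^5).
\]
Here we used~\eqref{eq:d} with $m=1$ and the bound $\sum_y(1+|y|)^{-4}(1+|y|_N)\le C\log N$ in three dimensions. Expand $\Pi(u,g+g_d)$ trilinearly. In every term that contains a factor $g_d$, sum by parts in one such factor. The kernel is then bounded by $C\psi(u)(1+|y|)^{-5}$. Insert~\eqref{eq:d} with $m\le2$. The terms of weight at least $5$ are bounded in expectation by
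\[
C\bar\psi\eta^5\sum_y(1+|y|)^{-5}(1+|y|_N)^2\le C\bar\psi\eta^5\log N .
\]
The terms of weight $4$ contain one factor $d_2$, so their kernels have tails at most $C\psi(u)\sum_{|y|\ge L-C}(1+|y|)^{-4}\le C\psi(u)/(1+L)$. The same tail bound holds for the term with $\partial_u\Pi$. The terms of weight $3$ give $\cT\Pi$. Finally, replacing the periodic noise by an i.i.d.\ family costs at most $C\bar\psi\eta^3/N\le C\bar\psi\eta^5$.
\end{proof}

\subsection{The correctors}

\begin{lemma}\label{lem:hom}
Let $\Pi$ be a local symmetric polynomial.
\begin{enumerate}[(i)]
\item Let $\Pi$ have weight $2$ and vanish for $\delta=0$ and $g\equiv1$. Then there are local symmetric quadratic forms $\chi,J$ with $\Pi+\cT\chi-\chi=\mathsf LJ+\langle\Pi\rangle$.
\item Let $\Pi$ have weight $3$. Then there are a cubic form $\chi$ satisfying~\eqref{eq:decay} and a summable polynomial $J$ of weight $3$ with $\Pi+\cT\chi-\chi=\mathsf DJ$.
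\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hom}]
Both constructions are linear in $\Pi$ and are carried out at fixed $u$, with $s=s(u)$.

(i) For a quadratic kernel $w$ let $\pi w(k)=\sum_{y_1-y_2=k}w(y)$, which is even in $k$. Suppose that $w$ is local and symmetric and that $\pi w=0$. For each $k$ the sequence $m\mapsto w(m+k/2,m-k/2)$ is then even and has sum zero. So it is the second difference of the sequence
\[
m\mapsto\sum_{m'>m}(m'-m)\,w(m'+k/2,m'-k/2),
\]
which is even and decays exponentially. Hence $w$ is the kernel of $\mathsf LJ$ for a local symmetric $J$.

Now let $w$ be the quadratic kernel of $\Pi$. The Fourier transform of $\pi w$ is analytic and even, and by assumption it vanishes at $0$. We have $1-\hat p^2=s(2-2\cos\theta)(1+\hat p)$ and $1+\hat p\ge2-4s_1>0$. So $\widehat{\pi w}/(1-\hat p^2)$ is the Fourier transform of an even, exponentially decaying sequence $\nu$. The same bounds hold for all derivatives in $u$. Let $\chi$ have the kernel $\nu(y_1-y_2)\,\omega((y_1+y_2)/2)$, where $\omega(0)=1$, $\omega(\pm\half)=\half$, and $\omega=0$ elsewhere. The map $\pi$ sends this kernel to $\nu$. Composition of a quadratic form with $P_s$ multiplies the Fourier transform of its image under $\pi$ by $\hat p^2$. So $\pi$ annihilates the quadratic part of $\Pi+\cT\chi-\chi$, and this part equals $\mathsf LJ$. Applying $\langle\cdot\rangle$ identifies the remaining constant.

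(ii) The cubic kernel $w$ of $\Pi$ is odd and permutation invariant. So its moments of orders $0$ and $2$ vanish, and its three first moments are equal. Subtract a suitable multiple of the kernel of $(\mathsf S-\mathsf S^{-1})(g(\half)+g(-\half))^3$, which is odd and lies in the range of $\mathsf D$. This leaves an odd kernel $w'$ whose moments of order less than $3$ vanish. Let $\chi$ have the kernel
\[
\sum_{n\ge0}p_n^{\otimes3}*w' .
\]
We apply Lemma~\ref{lem:kernel}(i) with $j=3$, first with $m=3$ and then, for $\nabla_lw'$, with $m=4$. Summing over $n$ gives~\eqref{eq:decay}. By construction, $\chi(u,g)-\chi(u,P_sg)$ has the kernel $w'$.

It remains to treat the linear part of $\Pi+\cT\chi-\chi$. The field $g_\zeta$ has a finitely supported covariance. So by~\eqref{eq:decay} this linear part is $\delta^2$ times a form with an odd kernel $w_1$ satisfying $|\partial_u^iw_1|\le C_i\psi(u)(1+|y|)^{-3}$. As $\sum_yw_1=0$, the kernel $y\mapsto\sum_{y'>y}w_1(y')$ decays like $|y|^{-2}$ in both directions. It defines a summable form, which $\mathsf D$ maps to the form with kernel $w_1$.
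\end{proof}

\begin{prop}\label{prop:nf}
There are a function $c_4\in C_b^\infty(\R)$ and summable polynomials $\chi_2,\chi_3,J_2,J_3$ of the indicated weights and $R$ of weight $4$, none of them depending on $b$, $h_0$, or $T$, with the following properties. We have $\langle R\rangle=0$. With $\chi=\chi_2+\chi_3$ and $Y[H]=\varphi(H)+\chi[H]$,
\begin{equation}\label{eq:nf}
\begin{split}
Y[H^+]={}&Y[H]+\cN(\varphi(H))+\delta\Sigma(\varphi(H))\zeta\\
&+\Delta J_2[H]+\nabla J_3[H]+R[H]+O(\eta^5)+M .
\end{split}
\end{equation}
Here $\E M=0$, and for all $K\colon\Z/N\Z\to\R$ and $p\ge2$
\begin{equation}\label{eq:M}
\Big\|\sum_xK(x)M(x)\Big\|_{L^p}\le C_p\bar\psi\eta^2(\log N)^2\|K\|_{\ell^2}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:nf}]
Lemma~\ref{lem:hom}(i) provides $\chi_2,J_2$ with $S_2+\cT\chi_2-\chi_2=\mathsf LJ_2$. By Lemma~\ref{lem:expand}(ii),
\[
\E\,\chi_2[H^+]-\Delta J_2[H]=(\cT\chi_2-\mathsf LJ_2+\Pi_3+\Pi_4)[H]+O(\eta^5),
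\]
where $\Pi_3$ is local and symmetric. Lemma~\ref{lem:hom}(ii) provides $\chi_3,J_3$ with $S_3+\Pi_3+\cT\chi_3-\chi_3=\mathsf DJ_3$. By Lemma~\ref{lem:expand}(iii) and (iv),
\[
\E\,\chi_3[H^+]-\nabla J_3[H]=(\cT\chi_3-\mathsf DJ_3+\Pi_4')[H]+O(\eta^5).
\]
Adding these two identities to Lemma~\ref{lem:expand}(i) gives the expectation of~\eqref{eq:nf}, with $R=S_4+\Pi_4+\Pi_4'$. We have $\langle R\rangle=\delta^4\psi\,(c-c_4)$ for a function $c\in C_b^\infty(\R)$ that does not depend on $c_4$. We choose $c_4=c$.

Put $M=Y[H^+]-\E Y[H^+]-\delta\Sigma(\varphi(H))\zeta$. Then
\[
\frac{\partial M(x)}{\partial\zeta(z)}=\delta\sigma(H(z))\Big(\big(\psi(H^+(x))-\psi(H(x))\big)\1_{\{z=x\}}+\frac{\partial\chi[\,\cdot\,](x)}{\partial H(z)}(H^+)\Big).
\]
The kernels of $\chi$ are summable and $\|H^+-H\|_\infty\le C\eta(1+\|\zeta\|_\infty)$. So this derivative is bounded by
\[
C\bar\psi\eta^2(1+\|\zeta\|_\infty)^3e^{C\delta\|\zeta\|_\infty}\,k(z-x),
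\]
where $k\ge0$ and $\sum_{z\in\Z/N\Z}k(z)\le1$. Smooth functions $\Phi$ of a standard Gaussian vector satisfy $\|\Phi-\E\Phi\|_{L^p}\le C_p\|\,|D\Phi|\,\|_{L^p}$ in every dimension (Pisier~\cite{Pi}). This and Young's convolution inequality give~\eqref{eq:M}.
\end{proof}

\begin{remark}
The proof computes $c_4(u)$ from finitely many derivatives of $a,f,q,\sigma,F$ at $u$ by absolutely convergent lattice sums. Since $\delta^4=r\tau$, omitting $c_4$ from~\eqref{eq:scheme} gives the renormalised scheme for the equation with drift $b+rc_4$.
\end{remark}

\section{Strong convergence rates}\label{sec:rates}

In this section we prove the main result, Theorem~\ref{thm:main}. We stop the scheme when it loses its expected regularity. Up to that time, Lemma~\ref{lem:local} describes its small scales and Lemma~\ref{lem:avg} controls the term $R$. Proposition~\ref{prop:stab} then shows that the stopping almost never occurs.

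\subsection{Setting}\label{set:3}
Assume the setting in Subsection~\ref{set:2}, with $c_4$ from Proposition~\ref{prop:nf}, and let $h$ be the solution from Proposition~\ref{prop:exp}. Let $\kappa>0$ be small, and let $N$ be large depending on $\kappa$. Let $\vartheta$ be the first $n\le n_T$ for which one of the inequalities
\begin{equation}\label{eq:stop}
|X(z)|\le\kappa^2\log N,\qquad|X(z)-X(z')|\le N^\kappa\delta\rho(z,z')^{1/2},\qquad X\in\{H,h^N\},
\end{equation}
fails at points $z,z'$ of time at most $n$. If there is no such $n$, let $\vartheta=n_T$. The regularity of $h_0$ gives $\vartheta\ge1$. Before time $\vartheta$ we have $\psi(H)^{\pm1}\le CN^{C\kappa^2}$ and $\delta+\|g_H\|_\infty\le2N^\kappa\delta\le\eta_0$.

For a family of random variables $X$ and deterministic numbers $c>0$ we write $X\preceq c$ if $\|X\|_{L^p}\le C_{p,\kappa}N^{k\kappa}c$ for all $p$, uniformly over the family. The exponent $k$ may change from line to line, but it depends neither on $p$ nor on $\kappa$. Such bounds can be multiplied, and $\log N\preceq1$. They pass to maxima over polynomially many members of a family. The bound $X\preceq c$ implies that $|X|\le N^{(k+1)\kappa}c$ with overwhelming probability. Quantities attached to a grid point are considered only at times $n\le\vartheta$ and are set to zero otherwise.

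One step of the scheme gives $\|H_\vartheta-H_{\vartheta-1}\|_\infty\le C\delta(N^\kappa+\|\zeta_{\vartheta-1}\|_\infty)$. So, including time $\vartheta$,
\begin{equation}\label{eq:holder}
e^{C|H|}\preceq1,\qquad H(z)-H(z')\preceq\delta\rho(z,z')^{1/2}.
\end{equation}
Write $y=\varphi(H)$ and $Y=y+\chi$, and abbreviate $\chi[H_n]$ by $\chi_n$, and likewise for the other polynomials. Proposition~\ref{prop:nf}, applied conditionally on $\mathcal F_{t_n}$, gives for $n<\vartheta$
\begin{equation}\label{eq:Y}
Y_{n+1}=Y_n+\big(\cN(y)+\delta\Sigma(y)\zeta+\Delta J_2+\nabla J_3+R+e+M\big)_n,
\end{equation}
where $\chi,J_2\preceq\delta^2$, $J_3\preceq\delta^3$, $R\preceq\delta^4$, and $e\preceq\delta^5$. Put $M_n=0$ for $n\ge\vartheta$. By~\eqref{eq:M} and Burkholder's inequality, every deterministic $K\colon\Lambda\to\R$ satisfies
\begin{equation}\label{eq:Msum}
\sum_{z\in\Lambda}K(z)M(z)\preceq\delta^2\|K\|_{\ell^2}.
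\end{equation}

The martingale sums below depend on a parameter $s\in[s_0,s_1]$. They are Lipschitz in $s$ with a constant $\preceq N^C$. So bounds for deterministic $s$ extend, through a polynomially fine net, to the supremum over $s$, and hence to random $s$. We let $\gamma^s_n$ be the gradient field of $(\cK_s\zeta)_n$. By Lemma~\ref{lem:kernel}(ii), $\sup_s(|\gamma^s|+|\partial_s\gamma^s|)\preceq1$.

\subsection{The small scales of the scheme}

\begin{lemma}\label{lem:local}
Assume the setting in Subsection~\ref{set:3}. Then
\begin{enumerate}[(i)]
\item with overwhelming probability, $|H(z)-H(z')|\le N^{\kappa/2}\delta\rho(z,z')^{1/2}$ for all $z,z'$ of time at most $\vartheta$ with $\rho(z,z')\le N^{1/2}$, and
\item with $u=H_n(x)$ we have $g_{H_n}(x+\half)-\delta\sigma(u)\gamma_n^{s(u)}(x+\half)\preceq\delta(1+n)^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
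Let $z=(n,x)$, $z'=(n',x')$, $\ell=\rho(z,z')\ge1$, and $s=s(H(z))=rA'(y(z))$. Before time $\vartheta$, equation~\eqref{eq:Y} can be written as
\[
Y_{m+1}=P_sY_m+\big(\Delta U+\delta^2\nabla_cQ(y)+\nabla J_3+\tau B(y)+R+e+\delta\Sigma(y)\zeta+M\big)_m,
\]
where
\[
U=rA(y)-rA(y(z))-s\,(y-y(z))-s\chi+J_2 .
\]
By Taylor's formula and~\eqref{eq:holder}, $U\preceq\delta^2(1+\rho(z,\cdot))$. Let $K=K_s^{z'}-K_s^z$. Duhamel's formula, summation by parts, Lemma~\ref{lem:kernel}(iii), and~\eqref{eq:Msum} give
\begin{equation}\label{eq:incr}
Y(z')-Y(z)-\big(P_s^{n'}Y_0(x')-P_s^nY_0(x)\big)-\delta\sum_{\Lambda}K\,\Sigma(y)\zeta\preceq\delta^2\ell .
\end{equation}

(i) The field $Y_0$ satisfies $|Y_0(x)-Y_0(x')|\le CN^{\kappa/8}\delta|x-x'|^{1/2}$. Since $P_s$ is the transition operator of a centred random walk, the term with $Y_0$ is at most $CN^{\kappa/8}\delta\ell^{1/2}$. In the stochastic term we may insert the indicator of the times before $\vartheta$. For deterministic $s$ its $L^p$ norm is then at most $C_pN^{C\kappa^2}\delta\ell^{1/2}$, by BDG and Lemma~\ref{lem:kernel}(iii). If $\ell\le N^{1/2}$, then $\delta^2\ell\le CN^{-1/4}\delta\ell^{1/2}$. Also $\chi\preceq\delta^2$. So with overwhelming probability $|y(z)-y(z')|\le N^{\kappa/4}\delta\ell^{1/2}$ for all such pairs. With overwhelming probability $|H|\le\kappa^2\log N+1$ up to time $\vartheta$, so that inverting $\varphi$ costs a factor at most $CN^{C\kappa^2}$. This proves (i).

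(ii) Take $z'=(n,x+1)$. Then $|K|\le C(1+\rho(z,\cdot))^{-2}$ and $\sum K\zeta=\gamma^s_n(x+\half)$. The term with $Y_0$ is $\preceq\delta(1+n)^{-1/4}$. Let $w_m=\Sigma(y_{m\wedge\vartheta})$ for all $m\le n_T$. This field is adapted, and its increments are $\preceq\delta\rho^{1/2}$.

For deterministic $s$ split the sum into the blocks $\mathcal B_j$ of points whose time $m$ satisfies $4^j\le n-m<4^{j+1}$. Put $w^j=w(\max\{n-4^{j+1},0\},x)$. Then
\[
\sum_{\mathcal B_j}K\,(w-w(z))\,\zeta=\sum_{\mathcal B_j}K\,(w-w^j)\,\zeta+(w^j-w(z))\sum_{\mathcal B_j}K\zeta .
\]
The first sum on the right has an adapted integrand, and $\sum_{\mathcal B_j}K^2(1+\rho(z,\cdot))\le C$. So it is $\preceq\delta$. In the second term, $w^j-w(z)\preceq\delta2^{j/2}$, and the Gaussian sum has variance at most $C2^{-j}$. So this term is $\preceq\delta$ as well. There are at most $C\log N$ blocks. Hence~\eqref{eq:incr} gives
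\[
\nabla Y_n(x)-\delta\Sigma(y(z))\,\gamma^s_n(x+\half)\preceq\delta(1+n)^{-1/4}+\delta^2 .
\]
Finally, $\nabla Y_n(x)-\psi(u)\,g_{H_n}(x+\half)\preceq\delta^2$, $\Sigma(y(z))=\psi(u)\sigma(u)$, and $\delta\le C(1+n)^{-1/4}$. This proves (ii).
\end{proof}

\subsection{Averaging}

\begin{lemma}\label{lem:avg}
Assume the setting in Subsection~\ref{set:3}. Then $\cK R\preceq\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Throughout this proof fix $z=(n,x)$ and let $K=K^z_{s_0}$. For $|u|\le\kappa^2\log N$ and $z'=(m,x')\in\Lambda$ let
\[
\bar R(u,z')=R\big(u,\delta\sigma(u)\gamma_m^{s(u)}(x'+\cdot)\big),\qquad\Gamma(u,z')=\delta^{-4}\big(\bar R(u,z')-\E\bar R(u,z')\big).
\]

\emph{Step 1: Gaussian replacement.} By Lemma~\ref{lem:local}(ii) and~\eqref{eq:holder}, with $u=H(z')$ and $k\in\Z+\half$,
\[
g_{H_m}(x'+k)-\delta\sigma(u)\gamma_m^{s(u)}(x'+k)\preceq\delta(1+m)^{-1/4}(1+|k|)^{1/2}.
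\]
Summable kernels have a finite moment of order $1/2$. So
\[
R(z')-\bar R(H(z'),z')\preceq\delta^4(1+m)^{-1/4}.
\]
For each $m<n$ the kernel $K$ has total mass $1$. So this difference contributes $\preceq\delta^4n_T^{3/4}\le C\delta$ to $(\cK R)(z)$.

\emph{Step 2: The mean.} At spatial distance $|k|\le N/2$, the covariance of $\gamma_m^s$ is
\[
-\sum_{i<m}\sum_{j\in\Z}\Delta p_{2i}(k+jN),
\]
while that of $\gamma^s_\infty$ is $-\sum_{i\ge0}\Delta p_{2i}(k)$. By Lemma~\ref{lem:kernel}(i) the two differ by at most $C(1+m)^{-1/2}+CmN^{-3}\le C(1+m)^{-1/2}$. The kernels of $R$ have mass at most $C\psi(u)/N$ outside the ball of radius $N/4$. Since $\langle R\rangle=0$, Wick's formula gives $|\E\bar R(u,z')|\le C\psi(u)\delta^4(1+m)^{-1/2}$. This contributes $\preceq\delta^2$.

\emph{Step 3: Fluctuations at fixed $u$.} The field $\Gamma$ and its derivatives in $u$ are absolutely summable combinations of centred monomials of degree $2$ or $4$ in translates of the Gaussian fields $\partial_s^i\gamma^s$. By Lemma~\ref{lem:kernel}(ii), the covariance of two such Gaussian fields at $z',z''$ is bounded by
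\[
C\sum_{\tilde z\in\Lambda}(1+\rho(z',\tilde z))^{-2}(1+\rho(z'',\tilde z))^{-2}\le C(1+\rho(z',z''))^{-1}.
\]
The monomials have even degree. So each term in Wick's formula for the covariance of two of them contains at least two such factors. As a function of $z'-z''$, this covariance is therefore dominated by a function with $\ell^{3/2}$ norm at most $C(\log N)^{2/3}$, whatever the translations are.

For $\mathcal Q\subset\Lambda$ put $S_{\mathcal Q}(u)=\sum_{z'\in\mathcal Q}K(z')\Gamma(u,z')$. Young's inequality and the equivalence of moments for Gaussian polynomials of bounded degree give $\partial_u^iS_{\mathcal Q}(u)\preceq\|K\1_{\mathcal Q}\|_{\ell^{3/2}}$ for $i\le2$. By Sobolev's inequality in $u$,
\begin{equation}\label{eq:box}
\sup_{|u|\le\kappa^2\log N}\big(|S_{\mathcal Q}(u)|+|\partial_uS_{\mathcal Q}(u)|\big)\preceq\|K\1_{\mathcal Q}\|_{\ell^{3/2}} .
\end{equation}

\emph{Step 4: Summation over scales.} Let $\mathcal D_j$, $0\le j\le J$, be the nested partitions of $\Lambda$ into dyadic boxes of duration $4^j$ and width $2^j$, where $N\le2^J<2N$. Boxes at the edges may be incomplete. Since $|K|\le C(1+\rho(z,\cdot))^{-1}$, a box at distance $k2^j$ from $z$ has $\|K\1_{\mathcal Q}\|_{\ell^{3/2}}\le C2^j/(1+k)$. Hence
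\[
\sum_{\mathcal Q\in\mathcal D_j}\|K\1_{\mathcal Q}\|_{\ell^{3/2}}\le C2^{-j}N^2 .
\]
Let $H^j(z')$ be the value of $H$ at the first point of the box in $\mathcal D_j$ that contains $z'$. If $n\le\vartheta$ and $K(z')\ne0$, then that point has time less than $\vartheta$. So \eqref{eq:stop} gives $|H^j|\le\kappa^2\log N$ and $|H^j-H^{j+1}|\le CN^\kappa\delta2^{j/2}$. We write
\[
\Gamma(H,\cdot)=\Gamma(H^J,\cdot)+\sum_{j<J}\big(\Gamma(H^j,\cdot)-\Gamma(H^{j+1},\cdot)\big)
\]
and apply~\eqref{eq:box} on each box. This yields
\[
\sum_{z'}K(z')\Gamma(H(z'),z')\preceq N+\sum_{j<J}\delta2^{j/2}\,2^{-j}N^2\le C\delta^{-3}.
\]
Multiplying by $\delta^4$ completes the proof of Lemma~\ref{lem:avg}.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $T,r>0$, and let $a,f,q,b,\sigma\in C_b^\infty(\R)$ satisfy $\inf a>0$ and $r\sup a<1/2$. Let $h_0$ be $\alpha$-H\"older continuous for all $\alpha<1/2$, and let $h$ be the solution of~\eqref{eq:spde}. Let $F$ be as in Subsection~\ref{set:2}, and let $H$ be the scheme~\eqref{eq:scheme} with $c_2$ from~\eqref{eq:c2} and $c_4$ from Proposition~\ref{prop:nf}. Then for all $p\in[1,\infty)$ and $\alpha<1/2$ there is a constant $C$ such that for all $N\ge2$
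\begin{equation}\label{eq:main}
\Big(\E\Big[\max_{0\le n\le n_T}\max_{x\in\Z/N\Z}|H_n(x)-h(t_n,x/N)|^p\Big]\Big)^{1/p}\le CN^{-\alpha}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each fixed $N$ the left side is finite. So we may assume the setting in Subsection~\ref{set:3}. Let $v=\varphi(h)$. By~\eqref{eq:Y}, for $n\le\vartheta$,
\[
\cR(y)_n=P^n\chi[H_0]-\chi[H_n]+\cK\big[\Delta(J_2-s_0\chi)+\nabla J_3+R+e+M\big]_n .
\]
By~\eqref{eq:norms}, \eqref{eq:Msum}, and Lemma~\ref{lem:avg},
\[
\cR(y)\preceq\delta^2+\delta^2\log N+\delta^3N+\delta+\delta^5N^2+\delta^2N^{1/2},
\]
and hence $\cR(y)\preceq\delta$. Proposition~\ref{prop:exp} and Lemma~\ref{lem:cons} give $\cR(v^N)\preceq\delta$.

We apply Proposition~\ref{prop:stab}(ii) to $y$ and $y'=v^N$. Since $A''\circ\varphi=a'/\psi$, the inequalities~\eqref{eq:stop} show that $\tilde s$ is $N^{2\kappa}$-regular. Taking $p$ large, we obtain $|y-v^N|_\infty\preceq\delta$. We have $1/\psi(u)\le Ce^{C|u|}$. So \eqref{eq:holder} and Proposition~\ref{prop:exp} give
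\begin{equation}\label{eq:stoppederr}
\max_{n\le\vartheta}\max_x|H_n(x)-h_n^N(x)|\preceq\delta .
\end{equation}

Next we show that, with overwhelming probability, \eqref{eq:stop} still holds at time $\vartheta$. By Proposition~\ref{prop:exp}, with overwhelming probability we have on all of $\Lambda$
\[
|h^N|\le\half\kappa^2\log N,\qquad|h^N(z)-h^N(z')|\le N^{\kappa/2}\delta\rho(z,z')^{1/2}.
\]
Let $\kappa$ be so small that \eqref{eq:stoppederr} bounds the error by $N^{1/4}\delta$ with overwhelming probability. Then the first inequality in~\eqref{eq:stop} holds for $H$ up to time $\vartheta$. So does the second if $\rho(z,z')>N^{1/2}$. For $\rho(z,z')\le N^{1/2}$ it follows from Lemma~\ref{lem:local}(i). Thus, with overwhelming probability, $\vartheta=n_T$ and \eqref{eq:stop} holds on $\Lambda$.

On the exceptional event a crude bound suffices. For large $N$, the terms $H_n+s(H_n)\Delta H_n+\delta^2q(H_n)\nabla_cH_n$ in~\eqref{eq:scheme} form a convex combination of values of $H_n$. The functions $F,b,\sigma,c_2,c_4$ are bounded. Hence
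\[
\max_\Lambda|H|\le\sup|h_0|+Cn_T\big(1+\max_\Lambda|\zeta|\big).
\]
By H\"older's inequality, the exceptional event contributes less than any negative power of $N$ to~\eqref{eq:main}. So the left side of~\eqref{eq:main} is at most $C_{p,\kappa}N^{k\kappa-1/2}$, where $k$ does not depend on $\kappa$. The proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\begin{corollary}\label{cor:as}
In Theorem~\ref{thm:main} drop the assumption that $F$ is bounded, and keep (a)--(c). Then for every $\alpha<1/2$ we have $\sup_NN^\alpha\max_\Lambda|H-h^N|<\infty$ almost surely.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
Set $F$ to zero outside the region in (a), which we may take to be reflection invariant. This does not change $c_2$ or $c_4$. It does not change $H$ on the event that \eqref{eq:stop} holds on $\Lambda$ for the truncated scheme, and this event has overwhelming probability. Theorem~\ref{thm:main} and the Borel--Cantelli lemma give the claim.
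\end{proof}

\begin{remark}
Since $\tau=rN^{-2}$, Theorem~\ref{thm:main} gives every temporal order below $1/4$. By Proposition~\ref{prop:exp}, the same bound holds on all of $[0,T]\times\T$ for the piecewise constant interpolation of $H$.

The exponent $1/2$ cannot be exceeded by any method based on the cell integrals $\zeta$ (cf.\ Davie \& Gaines~\cite{DG}). Indeed, for $a=\sigma=1$ and $f=q=b=0$, the smallest mean square error at a grid point is the squared $L^2$ distance of the heat kernel from the functions that are constant on cells. By parabolic scaling, the last time layer alone contributes at least $c\eps$ to this squared distance.
\end{remark}

\section{Examples}

In this section we apply Theorem~\ref{thm:main} to three standard discretisations. Throughout we assume the setting in Subsection~\ref{set:1} and write $g_\pm=g(\pm\half)$.

\subsection{Heat equations in non-divergence form}

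\begin{corollary}
The scheme~\eqref{eq:introscheme} for equation~\eqref{eq:intro} satisfies~\eqref{eq:introrate}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $f=q=b=0$ and $F=0$. Then~\eqref{eq:c2} reads $c_2=-\sigma^2a'/(2a\sqrt{1-2ra})$, and $\delta^2=\tau/\eps$.
\end{proof}

No taming or truncation is needed in this example.

\subsection{Quasilinear generalised KPZ equations}

\begin{corollary}\label{cor:central}
Let $F(u,g)=rf(u)\big(\tfrac{g_++g_-}2\big)^2\1_{\{|g_+|,|g_-|\le1\}}$. Then the central difference scheme~\eqref{eq:scheme} for~\eqref{eq:spde} satisfies~\eqref{eq:main} with
\[
c_2=\frac{\sigma^2}{2a}\Big(\frac{f}{1+\sqrt{1-2ra}}-\frac{a'}{\sqrt{1-2ra}}\Big).
\]
\end{corollary}

\begin{proof}
Conditions (a)--(c) are immediate. The average of two neighbouring values of $\gamma^s_\infty$ has variance
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos^2(\theta/2)\,d\theta}{2s(1-2s\sin^2(\theta/2))}=\frac1{2s(1+\sqrt{1-2s})}.
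\]
Insert this in~\eqref{eq:c2} and apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Nonlinear diffusion equations with transport}

Let $f=a'$, and let $\mathcal A$ be a primitive of $a$. Then $\varphi$ is linear, and \eqref{eq:spde} is the It\^o equation
\begin{equation}\label{eq:div}
\partial_th=\partial_x\big(a(h)\,\partial_xh\big)+q(h)\,\partial_xh+b(h)+\sigma(h)\,\xi .
\end{equation}

\begin{corollary}
Let $F$ be given by $F[H]=\big(r\Delta\mathcal A(H)-ra(H)\Delta H\big)\1_{\{|g_+|,|g_-|\le1\}}$. Then the scheme~\eqref{eq:scheme} for~\eqref{eq:div} satisfies~\eqref{eq:main} with $c_2=c_4=0$.
\end{corollary}

\begin{proof}
Here $F_2=\frac r2a'(g_+^2+g_-^2)$, so (a)--(c) hold, and \eqref{eq:stat} gives $c_2=0$. In Lemma~\ref{lem:expand} we find $S_2=S_3=0$, so all correctors vanish. Thus
\[
R=S_4=-\delta^4\psi c_4-\tfrac14\delta^2\psi q'(g_+^2-g_-^2),
\]
and $\langle R\rangle=0$ means $c_4=0$.
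\end{proof}

\begin{remark}
Equation~\eqref{eq:div} needs no renormalisation, but its discretisations may. If the divergence is first expanded by the product rule and then discretised by central differences, Corollary~\ref{cor:central} gives
\[
c_2=-\frac{\sigma^2a'}{2a\sqrt{1-2ra}\,\big(1+\sqrt{1-2ra}\big)}.
\]
This is a correction of order $\eps^{-1}$ per unit time wherever $\sigma a'\ne0$.
\end{remark}

\end{document}
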